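\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs,hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\DD}{\mathbb D}
\newcommand{\J}{\mathscr J}
\newcommand{\HH}{\mathscr H}

\begin{document}

\title[Monoids defined by power relations]{Divisors and Sch\"utzenberger groups in monoids defined by power relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a finitely generated monoid defined by an arbitrary set of relations of the form $x^n=x^{n+m}$, where the word $x$ and the integers $n\geq 3$ and $m\geq 1$ may vary from one relation to another. We prove that every element of $S$ has finitely many divisors and that every Sch\"utzenberger group of $S$ is finite and cyclic. Hence the congruence classes are regular languages and $S$ is residually finite. The word problem is decidable if the relations are finite in number, or are the instances of finitely many identities. These properties were known for free Burnside semigroups, where the same relation is imposed on every word, by work of de Luca and Varricchio, McCammond, do Lago and Guba. Our proof is short and does not use their results.

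The bound on $n$ is sharp. Every finitely presented group embeds in a Sch\"utzenberger group of a monoid defined by finitely many relations of the forms $x^2=x^3$ and $x^2=x^4$, and such a monoid can have undecidable word problem.
\end{abstract}

\maketitle

\section{Introduction}

Periodicity behaves very differently in semigroups and in groups. The free Burnside semigroup on a finite alphabet $A$ is obtained by imposing the relation $x^n=x^{n+m}$ on every word $x\in A^+$, for fixed $n$ and $m$. Brzozowski~\cite{Brz} asked whether, for $m=1$, the words representing a given element form a regular language. Positive answers were given by de Luca and Varricchio~\cite{dLV} for $n\geq 5$ and then, for all $m$, by McCammond~\cite{McC} for $n\geq 6$, by do Lago~\cite{Lago96} for $n\geq 4$ and by Guba~\cite{Guba1,Guba2} for $n\geq 3$. In this range the semigroups are finite $\J$-above (each element has finitely many divisors), have decidable word problem and have cyclic maximal subgroups. See~\cite{LS} for a survey. These semigroups are also the model for the geometric semigroup theory of McCammond, Rhodes and Steinberg~\cite{MRS}.

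The proofs just cited construct the automata or the rewriting systems that describe the congruence classes. In a free Burnside semigroup every sufficiently high power can be shortened, so reduced words contain only bounded powers. It is natural to ask whether the conclusions depend on this, or only on the shape of the relations.

We show that the shape is enough. Let $S$ be defined by any set of relations $x^n=x^{n+m}$ with $n\geq 3$. Each relation has its own exponents, a word may be subject to several relations or to none, and $S$ need not be periodic. We prove that $S$ is finite $\J$-above (Theorem~\ref{t:finite}) and that its Sch\"utzenberger groups are finite and cyclic (Theorem~\ref{t:cyclic}). In terms of the Sch\"utzenberger category $\DD(S)$ of Costa and Steinberg~\cite{CS}, the isomorphism classes of objects are finite and the automorphism groups are finite cyclic. It follows that a semigroup variety defined by identities $U^n=U^{n+m}$, with $U$ a word in any number of variables and $n\geq 3$, is generated by its finite members. If there are finitely many such identities, its equational theory is decidable (Corollary~\ref{c:decide}).

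For $n=2$ these conclusions about $S$ fail. Finitely many relations of the forms $x^2=x^3$ and $x^2=x^4$ can produce a Sch\"utzenberger group containing any prescribed finitely presented group (Theorem~\ref{t:two}). The construction elaborates on do Lago's discovery of non-cyclic maximal subgroups in free Burnside semigroups with $n=2$~\cite{Lago98}. We do not settle the remaining case of Brzozowski's question, in which $x^2=x^3$ is imposed on \emph{all} words (see~\cite{PS} for partial results). For that semigroup we prove only that each element has finitely many square-free divisors.

Our method makes no attempt to describe the congruence classes. We single out certain elements, called markers, which cannot be created or destroyed by the relations. If a marker divides $w$, then it is represented by a factor of $w$ itself, so only finitely many markers divide $w$. On the other hand, suitable first returns to a marker are longer markers, and this process can stop only in a periodic situation. The returns are endomorphisms in $\DD(S)$, that is, elements of a local divisor~\cite{CS,DK}. They play the part of the return words of symbolic dynamics~\cite{Durand}. The alternation between two markers is reminiscent of the construction of Weinbaum factorizations in~\cite{DHN}.

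Section~\ref{s:prelim} fixes terminology. Markers and their returns are studied in Section~\ref{s:markers}, and the main theorems are proved in Section~\ref{s:main}. The last section treats $n=2$.

\section{Preliminaries on words and presentations}\label{s:prelim}

We refer to~\cite{CP} for Green's relations and to~\cite{Loth} for combinatorics on words. Throughout, $A$ is a finite alphabet. A \emph{power relation} is a relation $x^n=x^{n+m}$ with $x\in A^+$ and $n,m\geq 1$. We call $x$ its \emph{root} and $n$ its \emph{index}. Fix a set of power relations, let $\equiv$ be the congruence it generates on $A^*$, and put $S=A^*/{\equiv}$. By a root we mean the root of one of these relations.

A \emph{move} replaces a word $px^nq$ by $px^{n+m}q$, or conversely, where $x^n=x^{n+m}$ is one of the relations. The displayed power of $x$ is the \emph{block} of the move. Two words are equivalent if and only if they are joined by a sequence of moves. Only the empty word represents $1$. A word is \emph{$x$-periodic} if it is a factor of a power of $x$. Note that an $x$-periodic word of length at most $2|x|$ is a factor of $x^3$.

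An element $s$ \emph{divides} $t$ if $t\in SsS$. We use the same term for words, so that $f$ divides $w$ if and only if $f$ is a factor of a word equivalent to $w$. An \emph{occurrence} of $s\in S$ in a finite or infinite word is an interval of positions which spells some representative of $s$. Different occurrences of $s$ may be spelled differently. The translate of an interval $I$ by $k$ positions to the right is denoted $I+k$.

Order $A^*$ by length, and lexicographically within each length. The \emph{normal form} of an element is its least representative, and such words are called \emph{normal}. Factors of normal words are normal. In particular, in a normal word all occurrences of a given element are spelled in the same way.

If $H$ is an $\HH$-class of $S$, the elements $z$ with $Hz\subseteq H$ induce a simply transitive group of permutations of $H$, its \emph{Sch\"utzenberger group}. We recall from~\cite{CS} that the endomorphism monoid of $r\in S$ in $\DD(S)$ is the local divisor $rS\cap Sr$, with product $(ar)\circ(rb)=arb$. Its group of units is the Sch\"utzenberger group of the $\HH$-class of $r$.

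\section{Markers and their returns}\label{s:markers}

In this section and the next, all the relations have index at least $3$.

\subsection{Rigid elements}

Consider the following conditions on a word $f$.
\begin{enumerate}
\item[(R1)] For every root $x$, if $f$ is $x$-periodic, then $|f|\leq 2|x|$.
\item[(R2)] For every root $x$, the word $f$ has no $x$-periodic prefix or suffix of length $3|x|$.
\end{enumerate}

\begin{Def}
An element $s\neq 1$ of $S$ is \emph{rigid} if all its representatives satisfy (R1) and (R2). A \emph{marker} is a rigid element $s$ such that no representative of $s$ has a proper factor representing $s$.
\end{Def}

Each letter is the only word in its class, and is therefore a marker.

\begin{Lemma}\label{l:move}
Let $s$ be rigid.
\begin{enumerate}
\item If $f\equiv g$ and $s$ occurs in $f$, then $s$ occurs in $g$. The same holds for occurrences as a prefix, and for occurrences as a suffix.
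\item If $f$ and $g$ differ by a move with root $x$, and no $x$-periodic word represents $s$, then $s$ has the same number of occurrences in $f$ as in $g$.
\end{enumerate}
In particular, a rigid element dividing a word $w$ occurs in $w$, so only finitely many rigid elements divide $w$.
\end{Lemma}

\begin{proof}
We may assume that $f=px^kq$ and $g=px^lq$ differ by one move, so that $k,l\geq 3$. We sort the occurrences of $s$ according to whether they meet $p$ and $q$.

An interval of $f$ meeting both $p$ and $q$ corresponds to the interval of $g$ with the same ends in $p$ and $q$, and the two intervals spell equivalent words. An occurrence meeting $p$ but not $q$ has fewer than $3|x|$ letters in the block, by (R2). It therefore lies in the common prefix $px^3$ of $f$ and $g$. Dually, an occurrence meeting $q$ but not $p$ lies in the common suffix $x^3q$. Thus the occurrences in $f$ and in $g$ that are not contained in the block are in bijection. This proves (2).

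An occurrence contained in the block has length at most $2|x|$ by (R1). It spells a factor of $x^3$, and so $s$ occurs in both words. This gives the first assertion of (1).

Suppose that $f$ begins with an occurrence of $s$. If $p$ is non-empty, the corresponding occurrence in $g$ is a prefix. If $p$ is empty, the occurrence lies in the common prefix $x^3$, by (R2). Suffixes are treated dually.
\end{proof}

\subsection{Links and wide returns}

Let $u$ be a marker. No occurrence of $u$ contains another. Hence, in any word, ordering the occurrences of $u$ by their left ends is the same as ordering them by their right ends.

\begin{Def}
A \emph{$u$-link} is a word with exactly two occurrences of $u$, one a prefix and the other a suffix. It is \emph{separated} if these two occurrences are disjoint (they may be adjacent). A \emph{wide return} of $u$ is an element of $S$ all of whose representatives are separated $u$-links.
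\end{Def}

Any two consecutive occurrences of $u$ in a word span a $u$-link. Conversely, the two occurrences of $u$ in a factor which is a $u$-link are consecutive in the ambient word.

\begin{Lemma}\label{l:link}
Let $u$ be a marker and $f$ a separated $u$-link. Then $f$ satisfies \textup{(R1)} and \textup{(R2)}, and every word obtained from $f$ by one move is a $u$-link.
\end{Lemma}

\begin{proof}
Let $I$ and $I'$ be the first and second occurrences of $u$ in $f$. Let $x$ be a root and put $d=|x|$. Observe that
\begin{equation}\label{eq:short}
\text{if $I+d$ is an occurrence of $u$ in $f$, then $|f|\leq 2d$.}
\end{equation}
Indeed, in that case $I+d=I'$. So $|f|=d+|I|$, and $|I|\leq d$ because $f$ is separated.

Suppose that $f$ is $x$-periodic and $|f|>2d$. By symmetry we may assume $|I|\leq|I'|$. Then $|I|\leq |f|/2<|f|-d$, so $I+d$ is an occurrence of $u$ in $f$. This contradicts~\eqref{eq:short} and proves (R1).

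Suppose that $f$ has an $x$-periodic prefix of length $3d$. Since $u$ is rigid, $I$ lies in this prefix by (R2), and then $|I|\leq 2d$ by (R1). Again $I+d$ is an occurrence of $u$ in $f$, contradicting~\eqref{eq:short}. The argument for suffixes is dual, so (R2) holds.

Now apply to $f$ a move with root $x$. If some $x$-periodic word represented $u$, it would be a factor of $x^3$, and so the block would contain $I$ or $I'$. The block would then be a prefix or a suffix of $f$, contrary to (R2). By Lemma~\ref{l:move}, the new word therefore has exactly two occurrences of $u$, and it begins and ends with an occurrence. As neither occurrence contains the other, it is a $u$-link.
\end{proof}

\begin{Cor}\label{c:return}
Every wide return of a marker $u$ is a marker, and its normal form is longer than that of $u$. If $c$ is a letter, then every $c$-link represents a wide return of $c$.
\end{Cor}

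\begin{proof}
A wide return is rigid by Lemma~\ref{l:link}. It is a marker because no proper factor of a $u$-link is a $u$-link. Its normal form properly contains a representative of $u$. Finally, all $c$-links are separated, so by Lemma~\ref{l:link} the set of $c$-links is closed under moves.
\end{proof}

In general a move may make the two ends of a separated link overlap. The next lemma says that a second marker, placed between them, keeps them apart.

Let $s$ and $t$ be distinct wide returns of $u$. In any word, an occurrence of $s$ or $t$ is spanned by two consecutive occurrences of $u$, and no such pair spans both an $s$ and a $t$. So the occurrences of $s$ and $t$ together form a single sequence, along which both left ends and right ends increase.

\begin{Lemma}\label{l:apart}
Let $s$ and $t$ be distinct wide returns of a marker $u$. Then every $s$-link in which $t$ occurs represents a wide return of $s$.
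\end{Lemma}

\begin{proof}
Let $f$ be an $s$-link in which $t$ occurs, and let $I_1,\dots,I_k$ be the occurrences of $u$ in $f$, in order. The two occurrences of $s$ are spanned by $I_1,I_2$ and by $I_{k-1},I_k$. An occurrence of $t$ is spanned by $I_j,I_{j+1}$ for some $j$ with $2\leq j\leq k-2$. Since $t$ is a wide return, $I_j$ and $I_{j+1}$ are disjoint. Hence $I_2$ lies entirely to the left of $I_{k-1}$, and $f$ is a separated $s$-link.

By Lemma~\ref{l:link}, any move turns $f$ into an $s$-link, and $t$ occurs in that link by Lemma~\ref{l:move}. Thus the $s$-links in which $t$ occurs are all separated, and they form a set closed under moves.
\end{proof}

\subsection{Recurrent sets of divisors}

Call a set $L\subseteq A^*$ \emph{recurrent} if it contains a non-empty word, is closed under taking factors and equivalent words, and has the property that for all $f,g\in L$ there is a word $h$ with $fhg\in L$. We say that an element of $S$ \emph{lies in} $L$ if its representatives do.

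\begin{Prop}\label{p:recurrent}
Let $L$ be a recurrent set all of whose words divide a fixed word $w$. Then there are a marker $s$, a wide return $r$ of $s$ with normal form $\rho\in L$, and words $y,y'$ with $y\rho=\rho y'$, such that the following holds. Every word of $L$ that begins and ends with an occurrence of $r$ has normal form $y^j\rho$ for some $j\geq 0$.
\end{Prop}

\begin{proof}
Whichever marker $r$ we choose, Lemma~\ref{l:move} shows that passing to the normal form preserves the property of beginning and ending with an occurrence of $r$. So it suffices to treat normal words.

Say that a marker \emph{branches} if at least two of its wide returns lie in $L$. Suppose first that no marker branches, and choose a letter $c\in L$. By recurrence $L$ contains a $c$-link. By Corollary~\ref{c:return}, all $c$-links in $L$ represent the same wide return $r$ of $s=c$. Write its normal form as $\rho=yc=cy'$, so that $y\rho=\rho y'$. In a normal word of $L$, any two consecutive occurrences of $c$ span the word $\rho$. The conclusion follows.

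Suppose now that some marker branches. A branching marker lies in $L$, and only finitely many markers do so, by Lemma~\ref{l:move}. Choose a branching marker $u$ whose normal form is as long as possible, and let $s\neq t$ be wide returns of $u$ lying in $L$. By Corollary~\ref{c:return}, $s$ and $t$ are markers and neither of them branches.

By recurrence, $L$ contains an $s$-link in which $t$ occurs. By Lemma~\ref{l:apart}, all such links in $L$ represent one and the same wide return $r$ of $s$. Let $\rho$ be its normal form. Similarly, all $t$-links in $L$ in which $s$ occurs have the same normal form $\sigma$. By Lemma~\ref{l:move}, $t$ occurs in $\rho$ and $s$ occurs in $\sigma$. Let $y_1$ be the prefix of $\rho$ preceding its last occurrence of $t$, and let $y_2$ be the prefix of $\sigma$ preceding its last occurrence of $s$. Put $y=y_1y_2$. This word is non-empty.

Let $g\in L$ be normal, and let $I$ be an occurrence of $r$ in $g$ that is followed by a later occurrence $I'$. We claim that $y$ is read starting at the left end of $I$, and that $I+|y|$ is an occurrence of $r$.

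Both $I$ and $I'$ spell $\rho$. The initial $s$ of $I'$ is the final $s$ of $I$ or comes after it, so $I'$ contains an occurrence of $t$ coming after the final $s$ of $I$. The last $t$ in $I$ therefore begins a $t$-link $K$ in $g$, and $K$ contains the final $s$ of $I$. Hence $K$ spells $\sigma$. The last $s$ in $K$ is followed by the final $t$ of $K$, and this $t$ comes before the final $s$ of $I'$. So the last $s$ in $K$ begins an $s$-link in $g$ in which $t$ occurs. That link spells $\rho$, which proves the claim.

If $g$ begins and ends with an occurrence of $r$, apply the claim repeatedly, starting from the first occurrence. The process stops at the last occurrence, and so $g=y^j\rho$ for some $j\geq 0$.

It remains to find $y'$. Choose $h$ with $\rho h\rho\in L$. The normal form of this word begins and ends with $\rho$, and it is not $\rho$ because $r$ is a marker. Applying the claim to its first occurrence of $r$ shows that $\rho$ is a prefix of $y\rho$.
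\end{proof}

\begin{Rmk}
In $\DD(S)$, the word $y^j\rho=\rho(y')^j$ represents the $j$th power of the endomorphism of $r$ given by $y\rho$. Thus the proposition says that all the returns to $r$ inside $L$ are powers of a single endomorphism.
\end{Rmk}

\section{Relations of index at least three}\label{s:main}

\subsection{Finiteness of the set of divisors}

\begin{Thm}\label{t:finite}
Let $S$ be a finitely generated monoid defined by any set of power relations of index at least $3$. Then every element of $S$ has finitely many divisors.
\end{Thm}

\begin{proof}
Suppose that the element represented by $w$ has infinitely many divisors. Their normal forms make up an infinite language closed under taking factors. By the usual compactness argument (K\"onig's lemma, followed by passage to a minimal subshift), this language contains all the finite factors of some uniformly recurrent infinite word $\omega$.

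Let $L$ be the set of words that divide some finite factor of $\omega$. All words of $L$ divide $w$. Moreover, $L$ is recurrent. Indeed, let $\alpha f\beta$ and $\gamma g\delta$ be equivalent to factors $f_1$ and $g_1$ of $\omega$. Then $f_1hg_1$ is a factor of $\omega$ for some $h$, and so $f\beta h\gamma g\in L$. Take $s$, $r$, $\rho$, $y$ and $y'$ as in Proposition~\ref{p:recurrent}.

By Lemma~\ref{l:move}, $r$ occurs in $\omega$. Hence $\omega$ has arbitrarily long factors beginning and ending with $\rho$. These are normal, so they have the form $y^j\rho$. Taking suffixes, we see that every $y^j\rho$ is a factor of $\omega$. Consequently, the elements $e_j$ represented by the words $y^j\rho$, for $j\geq 0$, are pairwise distinct and divide $w$. We shall prove that they are all rigid, which contradicts Lemma~\ref{l:move}.

The first step is the following assertion.
\begin{itemize}
\item[$(*)$] If $x$ is a root, then no $x$-periodic word of $L$ contains an occurrence $I$ of $r$ together with its translate $I+|x|$.
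\end{itemize}
Otherwise $I$ and $I+|x|$ span a word $zf\in L$, where $z$ is a cyclic conjugate of $x$ and $f\equiv\rho$. By Proposition~\ref{p:recurrent}, we have $z\rho\equiv y^j\rho=\rho(y')^j$ for some $j$. Here $j\geq 1$, since $r$ is a marker. By induction,
\[
z^k\rho\equiv\rho(y')^{jk}=y^{jk}\rho\qquad(k\geq 0).
\]
Let $x^n=x^{n+m}$ be a relation with root $x$. Writing $x=x_1x_2$ and $z=x_2x_1$, we have $z^{n+1}=x_2x^nx_1\equiv z^{n+1+m}$. Therefore $e_{j(n+1)}=e_{j(n+1+m)}$. This contradiction proves $(*)$.

Now let $f$ represent some $e_j$, let $x$ be a root, and put $d=|x|$. Then $f\in L$, and $f$ begins and ends with an occurrence of $r$ by Lemma~\ref{l:move}. Let $I$ be the initial occurrence.

If $f$ had an $x$-periodic prefix of length $3d$, the rigidity of $r$ would give $|I|\leq 2d$. The prefix would then contain $I$ and $I+d$, contrary to $(*)$. The same applies to suffixes, so $f$ satisfies (R2).

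Suppose that $f$ is $x$-periodic and $|f|>2d$. Extend $f$ to the right to an infinite word with period $d$. The interval $I$ spells a separated $s$-link, say with occurrences $K$ and $K'$ of $s$, in that order. In the infinite word $K,K'$ are consecutive occurrences of $s$, and so are $K+d,K'+d$. Thus $K'$ begins no later than $K+d$, and since $K$ and $K'$ are disjoint we get $|K|\leq d$. So $K+d$ lies in the first $2d$ positions, and it ends strictly before $f$ does. But $f$ ends with an occurrence of $s$. That occurrence must be $K'+d$ or a later one. Hence $I+d$ lies in $f$, contrary to $(*)$. So $f$ satisfies (R1), and $e_j$ is rigid.
\end{proof}

\subsection{The Sch\"utzenberger groups}

\begin{Thm}\label{t:cyclic}
Let $S$ be a finitely generated monoid defined by any set of power relations of index at least $3$. Then every Sch\"utzenberger group of $S$ is finite and cyclic.
\end{Thm}

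\begin{proof}
Let $H$ be the $\HH$-class of the element represented by $w$, and let $\Gamma$ be its Sch\"utzenberger group. By Theorem~\ref{t:finite}, $H$ is finite, and hence so is $\Gamma$. Let $T$ be the set of words representing elements $z$ with $Hz\subseteq H$. This is a submonoid of $A^*$, closed under equivalence, and there is a surjective homomorphism $\gamma\colon T\to\Gamma$ that is constant on equivalence classes. We may assume that $T$ contains a non-empty word.

Every word of $T$ divides $w$. Since $T$ is a submonoid, the set $L$ of words dividing some word of $T$ is recurrent. Take $\rho$, $y$ and $y'$ as in Proposition~\ref{p:recurrent}, and choose words $\alpha,\beta$ with $\alpha\rho\beta\in T$. For $j\geq 0$ put $z_j=\alpha y^j\rho\beta$.

If $z\in T$, then $z_0zz_0=\alpha(\rho\beta z\alpha\rho)\beta$ belongs to $T$. By the proposition it is equivalent to some $z_j$. As $z$ ranges over $T$, the element $\gamma(z_0zz_0)$ ranges over all of $\Gamma$. So every element of $\Gamma$ has the form $\gamma(z_j)$ with $z_j\in T$.

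In particular, $\rho\beta\alpha\rho\equiv y^k\rho$ for some $k$. Then, for all $i,j\geq 0$,
\[
z_iz_j=\alpha y^i(\rho\beta\alpha\rho)(y')^j\beta\equiv z_{i+j+k}.
\]
It follows that $P=\{j+k\mid z_j\in T\}$ is an additive subsemigroup of $\mathbb Z$, and that $j+k\mapsto\gamma(z_j)$ is a homomorphism from $P$ onto $\Gamma$. Hence $\Gamma$ is abelian, and the homomorphism extends to the subgroup $P-P$ of $\mathbb Z$. Therefore $\Gamma$ is cyclic.
\end{proof}

\subsection{Regularity and decision problems}

A \emph{power identity of index $n$} is a semigroup identity $U^n=U^{n+m}$, where $m\geq 1$ and $U$ is a non-empty word in any number of variables. Its \emph{instances} over $A$ are the power relations obtained by substituting non-empty words for the variables. If $S$ is defined by the instances of a set of power identities, then $S\setminus\{1\}$ is the free semigroup on $A$ in the variety that they define.

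\begin{Cor}\label{c:decide}
Let $S$ be a finitely generated monoid defined by power relations of index at least $3$.
\begin{enumerate}
\item Every congruence class is a regular language, and $S$ is residually finite.
\item Suppose that the relations are finite in number, or are the instances of finitely many power identities. Then a finite automaton accepting the class of a given word can be computed. In particular, the word problem and the membership problem for rational subsets of $S$ are decidable.
\item A semigroup variety defined by power identities of index at least $3$ is generated by its finite members. If it is defined by finitely many such identities, its equational theory is decidable.
\end{enumerate}
\end{Cor}

\begin{proof}
Let $w$ be a word. The elements that do not divide $w$ form an ideal, possibly empty. Collapsing it gives a finite quotient of $S$, by Theorem~\ref{t:finite}. In this quotient the element represented by $w$ is not identified with any other element. This proves (1).

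For (2), note that the derivations in $S$ can be enumerated, and that one can check whether a homomorphism from $A^*$ onto a finite monoid respects all the relations. Search for the following finite data:
\begin{itemize}
\item a homomorphism $\varphi$ from $A^*$ onto a finite monoid, respecting the relations;
\item a word $f_\mu$ for each divisor $\mu$ of $\varphi(w)$, with $f_1$ empty;
\item a derivation of $f_\mu a\equiv f_{\mu\varphi(a)}$ whenever $a\in A$ and $\mu\varphi(a)$ divides $\varphi(w)$.
\end{itemize}
The quotient used in (1) provides such data, so the search stops. Given the data, induction on prefixes shows that every word $v$ with $\varphi(v)=\varphi(w)$ is equivalent to $f_{\varphi(w)}$. Hence the class of $w$ is $\varphi^{-1}(\varphi(w))$. Both decision problems reduce to testing whether this regular language meets a given regular language.

Finally, (3) follows by applying (1) and (2) to the finitely generated free semigroups of the variety.
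\end{proof}

The single identity $x^n=x^{n+m}$ with $n\geq 3$ gives back the theorems on free Burnside semigroups recalled in the introduction.

\section{Relations of index two}\label{s:two}

\subsection{Prescribing a Sch\"utzenberger group}

\begin{Thm}\label{t:two}
Every finitely presented group embeds in a Sch\"utzenberger group of a two-generator monoid defined by finitely many relations, each of the form $x^2=x^3$ or $x^2=x^4$. In particular, there is such a monoid with undecidable word problem.
\end{Thm}

\begin{proof}
If $h$ is an element of a group $K$, then $\langle K,t\mid t^2=(th)^2=1\rangle$ is the free product of $K$ and a dihedral group, amalgamated over $\langle h\rangle$. So it contains $K$. Doing this for each generator, we embed the given group in a group
\[
G=\langle g_0,\dots,g_{N-1}\mid g_0^2=\dots=g_{N-1}^2=1,\ R=1\ (R\in\mathcal R)\rangle,
\]
where $\mathcal R$ is a finite set of non-empty positive words. Adding generators if necessary, we may take $N$ even and at least $2$.

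Let $A=\{a,b\}$. For $0\leq i<N$ put $x_i=(ab)^{N+i}a$, and for $R=g_{i_1}\cdots g_{i_k}$ put $x_R=x_{i_1}\cdots x_{i_k}$. Let $S$ be defined by the relations
\begin{equation}\label{eq:rels}
\bigl((ab)^{N/2}\bigr)^2=\bigl((ab)^{N/2}\bigr)^4,\qquad x_i^2=x_i^4,\qquad x_R^2=x_R^3,
\end{equation}
where $0\leq i<N$ and $R\in\mathcal R$.

By a \emph{chain} we mean a word
\[
(ab)^{n_0}\,a\,(ab)^{n_1}\,a\cdots a\,(ab)^{n_l},\qquad l\geq 1,\quad n_0,\dots,n_l\geq N,
\]
in which $n_0$ and $n_l$ are divisible by $N$. We call the displayed powers of $ab$ its \emph{segments}, and the letters $a$ between them its \emph{joints}. The joints are exactly the letters $a$ that are followed by another $a$. The \emph{value} of the chain is $g_{n_1}\cdots g_{n_{l-1}}\in G$, with subscripts read modulo $N$. Every element of $G$ is the value of a chain.

We first check that a move takes a chain to a chain with the same value. A factor $(ab)^N$ or $(ab)^{2N}$ lies inside one segment. So the first relation in~\eqref{eq:rels} changes one $n_i$ by $N$ and leaves it at least $N$. Next, let $x$ be one of the words $x_i$ or $x_R$. In a factor $x^k$ of a chain, with $k\geq 2$, each copy of $x$ except possibly the last ends with a joint. Passing from $x^k$ to $x^{k+1}$ therefore inserts $x$ just after a joint, and passing from $x^{k+1}$ to $x^k$ deletes such an insertion. It follows that the remaining relations insert or delete consecutive inner segments whose contribution to the value is $g_i^2$ or $R$.

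Conversely, chains with the same value are equivalent. By the first relation, only the residues of the $n_i$ modulo $N$ matter. Given a joint, we may lengthen its two adjacent segments so that their exponents are at least $2N$. For every $i$ there is then a factor $x_i^2$ whose first half ends at that joint. So we may insert $g_ig_i$ anywhere in the word $g_{n_1}\cdots g_{n_{l-1}}$, or delete it, without changing the class of the chain. The last relations allow us to replace $RR$ by $RRR$. Hence $R$ itself may be inserted anywhere: insert $RR\widetilde R\widetilde R$, where $\widetilde R$ is the reversal of $R$, replace $RR$ by $RRR$, and cancel. This proves the converse.

The elements of $S$ represented by chains thus form a set $H$ in bijection with $G$. Multiplying a chain on the right by a word $a(ab)^{m_1}\cdots a(ab)^{m_k}a(ab)^N$, with $k\geq 0$ and all $m_i\geq N$, multiplies its value on the right by $g_0g_{m_1}\cdots g_{m_k}$. Every right translation of $G$ arises in this way, and dually for left translations. So $H$ is contained in an $\HH$-class.

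Let $v$ represent any element of that $\HH$-class. Then $v$ is a prefix of a chain and a suffix of a chain. It also contains $aa$, because it is equivalent to a word having a chain as a prefix, and moves preserve the set of factors of length two. Hence $v$ is a chain. So $H$ is the whole $\HH$-class. Its Sch\"utzenberger group is simply transitive on $H$ and contains the right translations of $G$, so it is isomorphic to $G$.

Finally, chains translate the word problem of $G$ into that of $S$. The last assertion of the theorem therefore follows from the existence of a finitely presented group with undecidable word problem, due to Novikov and Boone (see~\cite{LyS}).
\end{proof}

\subsection{Square-free divisors}

A small part of the method survives at index two. It applies in particular to the free Burnside semigroups satisfying $x^2=x^3$. Recall that a word is \emph{unbordered} if no non-empty proper prefix of it is also a suffix.

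\begin{Prop}
Let $S$ be defined by power relations of index at least $2$, and let $w$ be a non-empty word. Then every square-free word dividing $w$ has length less than $3|w|$.
\end{Prop}

\begin{proof}
Let $f$ be an unbordered square-free factor of $px^kq$, where $k\geq 2$. If $f$ lies inside $x^k$, then $|f|\leq|x|$ because $f$ is unbordered, and so $f$ is a factor of $x^2$. Otherwise $f$ lies inside $px^2$ or $x^2q$, because it is square-free. In all cases $f$ is a factor of $px^lq$ for every $l\geq 2$. So an unbordered square-free word dividing $w$ is a factor of $w$.

Let $v$ be a non-empty square-free divisor of $w$, and let $\mu$ be the greatest length of an unbordered factor of $v$. Then $\mu\leq|w|$. By a theorem of Harju and Nowotka~\cite{HN}, if $|v|\geq 3\mu-2$, then $\mu$ is the least period of $v$. So if $|v|\geq 3|w|$, then $v$ begins with a square, a contradiction.
\end{proof}

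We do not know whether the free Burnside semigroups satisfying $x^2=x^3$ are finite $\J$-above. Theorem~\ref{t:two} shows that a proof would have to use more than the fact that the relations have index two.

\end{document}
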